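\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\Sp}{\mathbb S}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\AN}{\mathcal{AN}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{$\SL$-invariant star products and the two maximal extensions\\
of non-rotating BTZ black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-formal star products of Bieliavsky, Detournay, Rooman and Spindel live
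on one of the two maximal extensions of the massive non-rotating BTZ black hole.
They are invariant under a two-parameter subgroup of the isometry group of its
D-string worldsheets. We construct a hermitian, tracial star product on the
complete worldsheets that is invariant under all of $\SL$ and is strict in
Rieffel's sense. We then prove that it descends to both maximal extensions. There
it has an expansion to all orders in $C^*$-norm, and the norms converge to the
supremum norm. The two extensions arise as different classical limits of one
algebra. The descent holds for every Fuchsian group of critical exponent below
$1/4$. Before the quotient, the undeformed Dirac operator gives an equivariant
Lorentzian spectral triple for the same product.
\end{abstract}

\section{Introduction}

The BTZ black hole \cite{BTZ,BHTZ} is locally the group manifold $\SL$, and much
of its geometry can be read off from group theory. When the black hole does not
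rotate, the identifications preserve a foliation by twisted conjugacy classes
\cite{BRS}. The leaves are one-sheeted hyperboloids with the metric of $AdS_2$,
and they are the worldsheets of symmetric D-strings \cite{BP}. Each carries an
isometric action of $\SL$ and an invariant symplectic form. By analogy with flat
branes in a $B$-field \cite{SW}, one looks for a noncommutative product of
functions on the worldsheet that has all these symmetries.

Bieliavsky, Detournay, Rooman and Spindel \cite{BDRS} found non-formal products
with part of the symmetry. They observed that the black hole has two inequivalent
maximal extensions, and that the leaves of one of them come from open orbits of
the subgroup $\AN\subset\SL$. Their products are invariant under $\AN$, are
defined on half of the hyperboloid, and do not reach the second extension.
Moreover, the product that descends to the black hole differs from the one for
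which the Dirac operator is a derivation.

The theory of $\AN$-invariant products has since been extended to rotating black
holes \cite{BDRS2} and given a general $C^*$-algebraic form \cite{BG}. Invariance
under $\SL$ has been reached on the hyperbolic plane \cite{BDS} (see also
\cite{Det}), recently with a closed algebra of Schwartz type \cite{B26}. On
$AdS_2$, the geometric approach of \cite{BGMS} passes to a curvature contraction,
and its product is $\mathfrak{sl}_2$-covariant but not invariant. The invariant
products of \cite{Sch} are defined on analytic functions, in a Fr\'echet setting.

The closest earlier work comes from harmonic analysis. A.~and J.~Unterberger
\cite{UU} and Molchanov \cite{Mol} introduced a covariant symbolic calculus on
the hyperboloid. It makes $L^2$ an algebra \cite{UU,vDP}, and its Berezin
transform is known \cite{UU,vDM}. The involution of that algebra is not complex
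conjugation. We correct this with a square root of the Berezin transform, a
device taken from \cite{FGV}. The algebraic ingredients of our product are
therefore known. Our contribution is the proof that it is strict, that it passes
to the black hole, and that it is still strict there, across the chronological
horizons. We are not aware of earlier proofs of these facts.

The difficulty is that the identifications do not act properly on the
hyperboloid. The images of a test function accumulate along null lines, and a
non-local product couples all of them. We control this with an estimate, in
section \ref{sec:packets}, that dominates the whole remainder of the
semiclassical expansion by a product of two positive kernels.

Section \ref{sec:geom} describes the branes and the two extensions in null
coordinates. Section \ref{sec:op} recalls the symbolic calculus and computes its
involution. Section \ref{sec:star} contains the precise statements, labelled (A)
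and (B), and their proofs. Section \ref{sec:dirac} treats the Dirac operator, and
section \ref{sec:disc} discusses consequences and limitations.

\section{Geometry of the branes and of the two extensions}\label{sec:geom}

Let $\bH,\bE,\bF$ be the standard basis of $\mathfrak{sl}(2,\R)$, and put
$\bS=\bE+\bF$, $\bT=\bE-\bF$ and $\sigma(\mathbf z)=\bH\mathbf z\bH$. As in
\cite{BDRS}, we work on $\SL$ rather than on its universal cover. The $AdS$
radius is $1$.

Let $\X$ be the hyperboloid of matrices conjugate to $\bH$. The map
$(\rho,\mathbf X)\mapsto(\sinh\rho+\cosh\rho\,\mathbf X)\bH$ identifies
$\R\times\X$ with $\SL$. It turns the twisted conjugation
$\mathbf z\mapsto g\mathbf z\sigma(g^{-1})$ into the adjoint action on $\X$. The
branes are the surfaces of constant $\rho$.

A point of $\X$ is determined by the directions $x,y\in\Sp=\R/\pi\Z$ of its
eigenvectors for the eigenvalues $+1$ and $-1$. Thus $\X$ is the torus
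$\Sp\times\Sp$ with the diagonal removed. With $d(x,y)=|\sin(x-y)|$, the metric,
measure and Poisson bracket are
\begin{equation}
ds^2=d\rho^2-4\cosh^2\!\rho\,\frac{dx\,dy}{d^2},\qquad
d\mu=\frac{dx\,dy}{d^2},\qquad
\{f,h\}=d^2(\partial_yf\,\partial_xh-\partial_xf\,\partial_yh).
\end{equation}
The group $G=\mathrm{PGL}(2,\R)$ is generated by the image of $\SL$ and by
$\sigma:x\mapsto-x$. It acts projectively on both variables, and preserves these
three structures because
\begin{equation}\label{dcov}
d(gx,gy)=|g'(x)|^{1/2}|g'(y)|^{1/2}\,d(x,y).
\end{equation}
We write $\alpha_gf=f\circ g^{-1}$, $a_t=\exp(t\bH/2)$ and
$k_\theta=\exp(-\theta\bT)$.

In the projective coordinates $\xi=\cot x$, $\eta=\cot y$, the element $a_t$
multiplies both coordinates by $e^t$. The BHTZ subgroup of a black hole of mass
$M$ is generated by $a_{2\pi\sqrt M}$. The causally safe region is $\xi>0>\eta$.
It can be continued across $\xi=0$ together with either $\eta=0$ or $\xi=\infty$.
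This gives the two inequivalent maximal domains
\begin{equation}
U_1=\{-\infty<\eta<\xi<\infty\},\qquad
U_2=\{-\infty<\eta<0,\ \xi\in\R\cup\{\infty\},\ \xi\neq\eta\}.
\end{equation}
The BHTZ subgroup acts properly on each, since it translates $\log(\xi-\eta)$ on
$U_1$ and $\log|\eta|$ on $U_2$. The domain $U_1$ is the $\AN$-orbit used in
\cite{BDRS}, whose coordinates are given by $\xi=e^\phi(w+1)$,
$\eta=e^\phi(w-1)$.

For $i=1,2$, the sets $U_i$ and $\sigma U_i$ are disjoint and fill $\X$ up to
measure zero. Hence, if we put
\begin{equation}\label{btzgroup}
\Lambda_M=\langle a_{2\pi\sqrt M},\sigma\rangle\simeq\Z\times\Z_2,\qquad
\Omega_i=U_i\cup\sigma U_i,
\end{equation}
then $\Lambda_M\backslash\Omega_i$ is the leaf of the $i$-th extension, and its
$L^2$ space is $L^2(\Lambda_M\backslash\X)$ for both values of $i$.

We also need global coordinates. Let $o\in\X$ be the point $\bS$. The map
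$(\theta,t)\mapsto k_\theta a_t\,o$ is a diffeomorphism from $\Sp\times\R$ onto
$\X$, in which $d=1/\cosh t$ and $d\mu=\cosh t\,d\theta\,dt$. The Killing fields
are spanned by
\begin{equation}\label{killing}
\partial_\theta,\qquad
\cos2\theta\,\partial_t-\tfrac12\tanh t\,\sin2\theta\,\partial_\theta,\qquad
\sin2\theta\,\partial_t+\tfrac12\tanh t\,\cos2\theta\,\partial_\theta .
\end{equation}
The space of smooth vectors of $L^2(\X)$ is therefore
\begin{equation}
\cE=\{f\in C^\infty(\X):\ \partial_\theta^a\partial_t^bf\in L^2(\X)
\text{ for all }a,b\}.
\end{equation}
The letter $p$ will denote a continuous seminorm on $\cE$, which may change from
line to line. Sobolev's inequality gives
$|\partial_\theta^a\partial_t^bf|\le p(f)\,d^{1/2}$. In particular $\cE$ is a
dense subalgebra of $C_0(\X)$.

\section{Operators attached to the D-branes}\label{sec:op}

The facts in this section are essentially those of \cite{UU,Mol,vDM}. We derive
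them in the normalization that we need.

Put $\lambda=1/\hbar>0$. The principal series of $G$ acts unitarily on $L^2(\Sp)$
by
\[
\pi_\lambda(g)\psi(x)=|(g^{-1})'(x)|^{(1+i\lambda)/2}\,\psi(g^{-1}x).
\]
We identify integral operators on $L^2(\Sp)$ with their kernels. Let $A_\lambda$
have kernel $d^{-1-i\lambda}$, defined by analytic continuation. By (\ref{dcov}),
$\pi_\lambda(g)A_\lambda=A_\lambda\pi_{-\lambda}(g)$. Recall the integral
\begin{equation}\label{beta}
I(\nu,a)=\int_0^\pi(\sin t)^{\nu-1}e^{iat}dt
=\frac{2^{1-\nu}\pi\,e^{i\pi a/2}\,\Gamma(\nu)}
{\Gamma(\frac{\nu+a+1}2)\,\Gamma(\frac{\nu-a+1}2)} .
\end{equation}
The eigenvalue of $A_\lambda$ on $e^{2inx}$ is $I(-i\lambda,2n)$. For every $n$
its modulus is $\kappa^{-1/2}$, where
\[
\kappa=\frac{\lambda}{2\pi}\tanh\frac{\pi\lambda}2 .
\]
Hence $J=A_\lambda^{-1}=\kappa A_{-\lambda}$ is $\kappa^{1/2}$ times a unitary.
For $f\in L^2(\X)$ set
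\begin{equation}
K_f=f\,d^{-1-i\lambda},\qquad \Op(f)=K_fJ .
\end{equation}
Then $\kappa^{-1/2}\Op$ is unitary from $L^2(\X)$ onto the Hilbert--Schmidt
operators, and
\begin{equation}\label{cov}
K_{\alpha_gf}=\pi_\lambda(g)K_f\pi_{-\lambda}(g)^{-1},\qquad
\Op(\alpha_gf)=\pi_\lambda(g)\Op(f)\pi_\lambda(g)^{-1}.
\end{equation}
The rule $\Op(f\sharp h)=\Op(f)\Op(h)$, that is $K_{f\sharp h}=K_fJK_h$, defines
a bounded invariant associative product on $L^2(\X)$. Its kernel is a power of
the cross-ratio:
\begin{equation}\label{sharp}
(f\sharp h)(x,y)=\kappa\int
\left[\frac{d(x,y)\,d(x',y')}{d(x,y')\,d(x',y)}\right]^{1+i\lambda}
f(x,y')\,h(x',y)\,d\mu(x',y').
\end{equation}

The Berezin transform $S$ is defined by $\Op(f)^*=\Op(S\bar f)$. It is a unitary
operator commuting with $G$, and
\begin{equation}\label{Sdef}
K_{Sh}=\kappa A_\lambda K'A_\lambda,\qquad K'(x,y)=h(y,x)\,d^{-1+i\lambda}.
\end{equation}

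To diagonalize $S$ we use the Plancherel theorem for $\X$ \cite{Far,BJD}, in the
following form. The space $L^2(\X)$ is the orthogonal sum of a discrete and a
continuous part. The discrete part is the sum of the pairwise inequivalent
irreducible representations of $\SL$ generated by $F_n=(e^{2ix}-e^{2iy})^n$ and
by $\bar F_n$, for $n\ge1$. With
$[t]^{s,\epsilon}=|t|^s\operatorname{sgn}^\epsilon t$, the transform
\begin{equation}\label{fourier}
\hat h(s,\epsilon;z)=\int h(x,y)
\left[\frac{\sin(x-y)}{\sin(x-z)\sin(y-z)}\right]^{s,\epsilon}d\mu,
\qquad s\in\tfrac12+i\R_+,\quad\epsilon=0,1,\quad z\in\Sp,
\end{equation}
extends from test functions to a map into a weighted $L^2$ space. This map
vanishes on the discrete part and is isometric on the continuous part.

The Laplacian $\Delta=-d^2\partial_x\partial_y$ and the exchange
$x\leftrightarrow y$ act on $\hat h$ by $s(s-1)$ and $(-1)^\epsilon$. The same
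holds on the discrete part if we put $s=n$ and $\epsilon\equiv n$ modulo $2$. We
claim that, on both parts, $S$ is multiplication by
\begin{equation}\label{mult}
m_\lambda(s,\epsilon)=e^{-i\pi s}\,
\frac{\Gamma(s+i\lambda)\,\Gamma(-i\lambda)}{\Gamma(s-i\lambda)\,\Gamma(i\lambda)}\;
\frac{1+(-1)^\epsilon e^{i\pi s-\pi\lambda}}{1+(-1)^\epsilon e^{-i\pi s-\pi\lambda}} .
\end{equation}

By Schur's lemma, $F_n$ is an eigenvector of $S$. Comparing the coefficients of
$e^{2inx}$ on the two sides of (\ref{Sdef}), and using (\ref{beta}), we find the
eigenvalue
\[
(-1)^n\kappa\,I(-i\lambda,2n)\,I(-i\lambda,0)\,
\frac{I(n+i\lambda,-n)}{I(n-i\lambda,-n)}
=(-1)^n\frac{\Gamma(n+i\lambda)\Gamma(-i\lambda)}{\Gamma(n-i\lambda)\Gamma(i\lambda)},
\]
which is (\ref{mult}). The function $\bar F_n=\alpha_\sigma F_n$ has the same
eigenvalue.

For the continuous part take $h\in C_c^\infty(\X)$. The kernel $K_{Sh}$ is smooth
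on the torus, so $|Sh|\le Cd$ and (\ref{fourier}) converges absolutely for $Sh$.
By rotation invariance we may take $z=0$. Transfer the operators unitarily to the
line with coordinate $\xi$. Then $d$ is replaced by $|\xi-\eta|$, and $A_\lambda$
becomes the Fourier multiplier $c_0(-i\lambda)|\omega|^{i\lambda}$, where
\[
\int[t]^{a-1,\epsilon}e^{i\omega t}dt=c_\epsilon(a)[\omega]^{-a,\epsilon},\qquad
c_\epsilon(a)=\Gamma(a)\big(e^{i\pi a/2}+(-1)^\epsilon e^{-i\pi a/2}\big).
\]
Let $j_1(t)=\int K'(\eta+t,\eta)d\eta$ and $j_2(t)=\int K_{Sh}(\eta+t,\eta)d\eta$.
Both are $O(\log(2+|t|)/(1+|t|))$, and
\[
\hat h=\int j_1(t)[t]^{s-1-i\lambda,\epsilon}dt,\qquad
\widehat{Sh}=(-1)^\epsilon\int j_2(t)[t]^{s-1+i\lambda,\epsilon}dt .
\]
Expand $K'$ in its Fourier series on the torus and apply Parseval's formula on
the line to each term. This gives $j_1(t)=\int\varrho(\omega)e^{i\omega t}d\omega$
with $\varrho\in L^1$, and the same formula for $j_2$ with density
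$\kappa c_0(-i\lambda)^2|\omega|^{2i\lambda}\varrho$. By the Hausdorff--Young
inequality $\varrho\in L^3$, so $|\omega|^{-1/2}\varrho$ is integrable. We may
therefore insert $e^{-\delta|t|}$, integrate over $t$ first and let $\delta\to0$.
The result is
\[
\widehat{Sh}=(-1)^\epsilon\,\kappa\,c_0(-i\lambda)^2\,
\frac{c_\epsilon(s+i\lambda)}{c_\epsilon(s-i\lambda)}\,\hat h .
\]
Since $\kappa^{-1}=c_0(i\lambda)c_0(-i\lambda)$, this proves (\ref{mult}).

\section{Star products}\label{sec:star}

We look for products that come with an injective linear map $Q$ into bounded
operators, such that
\begin{equation}\label{alg}
Q(f\star h)=Q(f)Q(h),\qquad Q(\bar f)=Q(f)^*,\qquad
\int(f\star h)\,k\,d\mu=\int f\,(h\star k)\,d\mu .
\end{equation}
These conditions express associativity, hermiticity and the trace property. They
make $\|f\|_\hbar=\|Q(f)\|$ a $C^*$-norm. For the classical limit we require, for
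every $N$,
\begin{gather}
\Big\|f\star h-\sum_{n<N}\hbar^nC_n(f,h)\Big\|_\hbar=O(\hbar^N),\qquad
C_0(f,h)=fh,\quad C_1(f,h)=\tfrac i2\{f,h\},\label{exp}\\
\hbar\mapsto\|f\|_\hbar\ \text{ is continuous on }[0,\infty),\qquad
\text{where }\|f\|_0=\sup|f|,\label{norm}
\end{gather}
with $G$-invariant bidifferential operators $C_n$. On a space that is closed
under $\star$ and independent of $\hbar$, these conditions imply Rieffel's axioms
for a strict deformation quantization \cite{Rie}. We shall prove the following
two statements.

\medskip\noindent
\textbf{(A)} \emph{For every $\hbar>0$, the product (\ref{star}) below maps
$\cE\times\cE$ into $\cE$ and is invariant under $G$. Conditions
(\ref{alg})--(\ref{norm}) hold on all of $\cE$, and the expansion (\ref{exp})
also holds in the topology of $\cE$.}

\medskip\noindent
\textbf{(B)} \emph{Let $\Lambda\subset G$ be a discrete subgroup of critical
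exponent less than $1/4$, and write $f^\Lambda=\sum_{\gamma\in\Lambda}\alpha_\gamma f$.
For every $\hbar>0$ there is a dense subspace
$\cB_\hbar\subset L^2(\Lambda\backslash\X)$, stable under complex conjugation,
with a product and a map $Q_\Lambda$ satisfying (\ref{alg}). It contains
$f^\Lambda$ for every $f\in\cE$, and}
\begin{equation}\label{images}
Q_\Lambda(f^\Lambda)=\sum_{\gamma\in\Lambda}Q(\alpha_\gamma f)
\qquad\text{\emph{(strong convergence).}}
\end{equation}
\emph{Let $\Omega\subset\X$ be any invariant open set on which $\Lambda$ acts
properly. Then (\ref{exp}) and (\ref{norm}) hold on
$C_c^\infty(\Lambda\backslash\Omega)$, with the same $C_n$ as in (A). The
expansion also holds in $L^2$.}

\medskip
Here $C_c^\infty(\Lambda\backslash\Omega)$ is the space of the functions
$f^\Lambda$ with $f\in C_c^\infty(\Omega)$. Differential operators are applied to
them on $\Omega$, and all functions are extended by zero. The critical exponent
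refers to the action on the hyperbolic plane of curvature $-1$. It vanishes for
the group $\Lambda_M$ of (\ref{btzgroup}), so (B) applies to both extensions of
the black hole, for every mass.

In asymptotic estimates we take $\hbar\le1$. Constants and seminorms do not
depend on $\hbar$.

\subsection{Products of sums of translates}\label{sec:packets}

Fix a compact set $\cK\subset\X$ and a compact neighbourhood $\cK'\subset\X$ of
it. Let $f,h$ be smooth with support in $\cK$. We write $|f|$ for a $C^l$ norm in
the estimates of this subsection, with $l$ large enough in terms of $N$.

We first show that $J$ is local up to negligible terms. For every
$\varepsilon>0$,
\begin{equation}\label{local}
\begin{aligned}
|(JK_h)(y',y)|&\le C\hbar^N|h|&&\text{if }d(y',y)\ge\varepsilon,\\
|(K_fJ)(x,x')|&\le C\hbar^N|f|&&\text{if }d(x,x')\ge\varepsilon.
\end{aligned}
\end{equation}
In the integral over $x'$ that defines $JK_h$, use the variable
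\[
r=\frac{\sin(x'-y')}{\sin(x'-y)}=\cos(y-y')+\sin(y-y')\cot(x'-y).
\]
We get $(JK_h)(y',y)=\kappa\,d(y',y)^{-1}\int|r|^{-1+i\lambda}h(x'(r),y)\,dr$. As
a function of $r$, $h(x'(r),y)$ is supported in a fixed interval and its
derivatives are $O(|h|)$. Each integration by parts divides by a number
$j+i\lambda$ with $j\ge0$. This proves the first line of (\ref{local}). The
second is its transpose.

Next we expand $K_{f\sharp h}(x,y)=\int K_f(x,y')(JK_h)(y',y)\,dy'$. Let $c$ be
the minimum of $d$ on $\cK$. By (\ref{local}) we may insert a smooth cutoff to
$d(y',y)<c/2$, with an error $O(\hbar^N|f||h|)$. On the support of the integrand
all four distances in (\ref{sharp}) are then at least $c/2$, so the kernel is
smooth. The phase is the logarithm of the cross-ratio. Its derivatives in $x'$
and $y'$ are
\[
\cot(x'-y')-\cot(x'-y),\qquad \cot(x-y')-\cot(x'-y').
\]
The only critical point is $(x',y')=(x,y)$. There the phase vanishes and the
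Hessian is off-diagonal with entry $d^{-2}$. The stationary phase theorem with
parameters \cite[Section 7.7]{Hor} gives bidifferential operators $B_n$ such that
\begin{equation}\label{near}
\sup_{\Sp\times\Sp}|K_{R_N(f,h)}|\le C\hbar^N|f||h|,\qquad
R_N(f,h)=f\sharp h-\sum_{n<N}\hbar^nB_n(f,h).
\end{equation}
By uniqueness of asymptotic expansions, the $B_n$ are independent of $\cK$ and
invariant under $G$.

It suffices to compute them at $(x,y)=(0,\pi/2)$. With $u=\tan x'$ and
$v=\cot y'$, formula (\ref{sharp}) becomes
\begin{equation}\label{uv}
\kappa\iint|1-uv|^{-1+i\lambda}f(0,y')\,h(x',\tfrac\pi2)\,du\,dv .
\end{equation}
Near the origin the kernel is
$e^{-i\lambda uv}(1+uv-\frac{i\lambda}2u^2v^2+\dots)$. The monomial $(uv)^k$
contributes $k!\,(i\lambda)^{-k}$, so the two correction terms shown cancel at
order $\hbar$. Hence
\begin{equation}\label{B1}
B_0(f,h)=fh,\qquad B_1(f,h)=i\,d^2\,\partial_yf\,\partial_xh .
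\end{equation}

We now come to functions with distant supports. Introduce the positive unit
vectors $e_g=\pi_0(g)\pi^{-1/2}$, where $\pi^{-1/2}$ is the constant function,
and the Harish-Chandra function $\Xi(g)=\langle e_1,e_g\rangle$. We claim that,
with $C$ independent of $g$,
\begin{equation}\label{far}
|K_{R_N(f,\alpha_gh)}(x,y)|\le C\hbar^N|f||h|\;e_1(x)\,\Xi(g)\,e_g(y)
\qquad\text{if }g\cK'\cap\cK'=\emptyset .
\end{equation}
In this case all the $B_n(f,\alpha_gh)$ vanish. By a partition of unity we may
assume that $f$ and $h$ are supported in products of arcs $I\times L$ and
$I'\times L'$, whose $\varepsilon$-enlargements $I_\varepsilon\times L_\varepsilon$
and $I'_\varepsilon\times L'_\varepsilon$ lie in $\cK'$. Since $g$ acts on each
variable separately, the hypothesis implies
\begin{equation}\label{alt}
I_\varepsilon\cap gI'_\varepsilon=\emptyset\qquad\text{or}\qquad
L_\varepsilon\cap gL'_\varepsilon=\emptyset .
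\end{equation}
By (\ref{cov}), $K_{f\sharp\alpha_gh}=Z\,\pi_{-\lambda}(g)^{-1}$, where
\[
Z=(K_fJ)\,\pi_\lambda(g)\,K_h=K_f\,\pi_{-\lambda}(g)\,(JK_h).
\]
The kernel $Z(x,y)$ vanishes unless $x\in I$ and $y\in L'$. In the first case of
(\ref{alt}) use the first expression. The function $\pi_\lambda(g)K_h(\cdot,y)$
is supported in $gI'$ and bounded by $C|h|e_g$, and on that support (\ref{local})
applies to $(K_fJ)(x,\cdot)$. In the second case use the second expression. For
$y'\in L$ the point $g^{-1}y'$ lies outside $L'_\varepsilon$, so (\ref{local})
bounds $\pi_{-\lambda}(g)(JK_h)(\cdot,y)$ by $C\hbar^N|h|e_g$ on $L$. In both
cases one integration gives $\sup|Z|\le C\hbar^N|f||h|\,\Xi(g)$. The factor
$\pi_{-\lambda}(g)^{-1}$ supplies $e_g(y)$, and (\ref{far}) follows.

The inequality in (\ref{far}) also holds when $g$ ranges over any compact subset
of $G$. This follows from (\ref{near}) for a larger $\cK$, since $e_g$ and
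$\Xi(g)$ are then bounded below.

Call a family $(g_j)$ in $G$ \emph{admissible} if the elements $g_j^{-1}g_k$ with
$g_j\cK'\cap g_k\cK'\ne\emptyset$ form a relatively compact set. Consider finite
sums $f=\sum\alpha_{g_j}f_j$ and $h=\sum\alpha_{g_k}h_k$ over such a family, with
all $f_j,h_k$ supported in $\cK$. Apply the inequality with $g=g_j^{-1}g_k$,
translate by $g_j$ and sum. Because
$\Xi(g_j^{-1}g_k)=\langle e_{g_j},e_{g_k}\rangle$, the double sum factorizes:
\begin{equation}\label{key}
|K_{R_N(f,h)}(x,y)|\le C\hbar^N\,(P_fP_h)(x,y),\qquad
P_f(x,y)=\sum_j|f_j|\;e_{g_j}(x)\,e_{g_j}(y).
\end{equation}
Here $P_fP_h$ is the product of operators, and $C$ does not depend on the number
of terms. We shall use (\ref{key}) twice: for a decomposition of the brane near
infinity, and for the images under $\Lambda$.

\subsection{$\SL$-invariant star products}\label{sec:inv}

At each point of the spectrum, $m_\lambda$ has modulus one, is continuous in
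$\lambda$, and tends to $1$ as $\lambda\to\infty$. Let $m_\lambda^{1/2}$ be the
square root with the same properties, and let $W$ be the corresponding multiplier.
It is a unitary function of two real operators, the Laplacian and the exchange.
Hence $W$ commutes with $G$, preserves $\cE$, and satisfies
\begin{equation}\label{Wprop}
W^2=S,\qquad\overline{Wf}=W^{-1}\bar f .
\end{equation}
By dominated convergence, $Wf\in\cE$ depends continuously on $\lambda$. We define
\begin{equation}\label{star}
Q(f)=\Op(Wf),\qquad f\star h=W^{-1}(Wf\,\sharp\,Wh).
\end{equation}
From (\ref{Wprop}) we get $Q(f)^*=\Op(SW^{-1}\bar f)=Q(\bar f)$. It follows that
$\tr Q(f)Q(h)=\kappa\int fh\,d\mu$, and so (\ref{alg}) holds. The product is a
bounded invariant bilinear map on $L^2(\X)$. It therefore preserves the smooth
vectors, and the Killing fields are derivations of $(\cE,\star)$.

We now expand $W$. Let $b_k$ be the Bernoulli polynomials. For
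$|s|^2\le\lambda/4$, Stirling's series gives
\[
\log m_\lambda=\sum_{k<N,\ k\text{ odd}}
\frac{2\,(b_{k+1}(s)-b_{k+1}(0))}{k(k+1)\,(i\lambda)^k}+O(|s|^{N+1}\hbar^N).
\]
Bernoulli polynomials of even degree are polynomials in $s(s-1)$. Exponentiating,
we obtain polynomials $W_k$, of degree at most $k$, with
\[
\Big|m_\lambda^{1/2}-\sum_{k<N}\hbar^kW_k(s(s-1))\Big|\le C(|s|^2\hbar)^N .
\]
For $|s|^2>\lambda/4$ this inequality is trivial. Since $W$ and $\Delta$ commute
with the Killing fields,
\begin{equation}\label{Wexp}
Wf=\sum_{k<N}\hbar^kW_k(\Delta)f+O(\hbar^N)\quad\text{in }\cE,\qquad
W_0=1,\quad W_1(\Delta)=\tfrac i2\,d^2\partial_x\partial_y ,
\end{equation}
with remainders bounded by seminorms of $f$.

To expand $\sharp$ on $\cE$ we decompose the brane into cells. Let $\delta>0$ be
small, and put $t_n=n\delta$ and $r_n=e^{-|t_n|}$ for $n\in\Z$. At level $n$
choose equally spaced points $\theta_j\in\Sp$, with spacing between $\delta r_n/2$
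and $\delta r_n$, and set $g_j=k_{\theta_j}a_{t_n}$. The point with coordinates
$(\theta_j+r_n\vartheta,\,t_n+\tau)$ is
\[
g_j\exp(\vartheta Y_n)\,a_\tau\,o,\qquad Y_n=r_n(e^{t_n}\bF-e^{-t_n}\bE).
\]
The $Y_n$ belong to the compact set of elements $\bF-r^2\bE$ and $r^2\bF-\bE$
with $0\le r\le1$. Each of these forms a basis together with $\bH$ and the
generator $\bS$ of the stabilizer of $o$. So the maps
$(\vartheta,\tau)\mapsto\exp(\vartheta Y_n)a_\tau o$ are charts at $o$ on a fixed
square, with uniform bounds on their derivatives and those of their inverses.

Choose a compact neighbourhood $\cK$ of $o$ such that $\cK'$ can be taken inside
all these charts. Then choose $\delta$ so that $|\vartheta|,|\tau|\le\delta$ is
mapped into $\cK$. If $g_j\cK'$ meets $g_k\cK'$, then
$g_j^{-1}g_k=\exp(\vartheta Y_n)a_\tau$ with bounded $\vartheta$ and $\tau$. The
family is therefore admissible. A product partition of unity in $(\theta,t)$,
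subordinate to the cells, decomposes $f\in\cE$ as $\sum\alpha_{g_j}f_j$ with
$f_j$ supported in $\cK$. Sobolev's inequality on the bands $|t-t_n|\le1$ gives
\begin{equation}\label{cells}
|f_j|\le\epsilon_n\,r_n^{1/2}\quad\text{at level }n,\qquad
\sum_n\epsilon_n^2\le p(f)^2 .
\end{equation}
There are $O(1/r_n)$ cells at level $n$, so $\sum_j|f_j|^2\le p(f)^2$. The cells
have bounded overlap. Hence any invariant bidifferential operator $B$ satisfies
$\|B(f,h)\|_2\le p(f)p(h)$. By the Leibniz rule for Killing fields, it maps
$\cE\times\cE$ continuously into $\cE$.

At level $n$ we have $e_{g_j}(x)\le Cr_n^{1/2}/(r_n+d(x,x_j))$, where
$x_j=\theta_j$ if $n\ge0$ and $x_j=\theta_j+\pi/2$ if $n<0$. Consequently
\[
\int e_{g_j}\,dx\le C(1+|n|)\,r_n^{1/2},\qquad
\sum_{j\text{ at level }n}e_{g_j}(x)\le C(1+|n|)\,r_n^{-1/2}.
\]
By Schur's test and (\ref{cells}), the part of $P_f$ at level $n$ has norm at
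most $p(f)(1+|n|)^2r_n^{1/2}$. Its rank is $O(1/r_n)$, so its Schatten $4$-norm
is at most $p(f)(1+|n|)^2r_n^{1/4}$. This is summable in $n$. It follows that
$P_fP_h$ has Hilbert--Schmidt norm at most $p(f)p(h)$. Passing to the limit from
finite sums in (\ref{key}), we conclude that
\begin{equation}\label{sharpexp}
\|R_N(f,h)\|_2\le\hbar^Np(f)\,p(h),\qquad f,h\in\cE .
\end{equation}

Define the $C_n$ by inserting the formal series $\sum\hbar^kW_k(\Delta)$ and
$\sum\hbar^nB_n$ into (\ref{star}). Equations (\ref{B1}) and (\ref{Wexp}) give
\[
C_1(f,h)=i\,d^2\partial_yf\,\partial_xh
-\tfrac i2\,d^2(\partial_xf\,\partial_yh+\partial_yf\,\partial_xh)
=\tfrac i2\{f,h\}.
\]
On $U_1$ this equals $-i(\partial_\phi f\,\partial_wh-\partial_wf\,\partial_\phi h)$,
the first-order term of the products of \cite{BDRS}.

The rest of the argument will be used again on the quotient, so we isolate what
it needs. The norm $\tn f=\|f\|_2+\|\Op(f)\|$ satisfies
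\begin{equation}\label{three}
\tn{f\sharp h}\le\tn f\,\tn h,\qquad \tn f\le\hbar^{-1/2}p(f),\qquad
\tn{R_N(f,h)}=O(\hbar^{N-1/2}).
\end{equation}
Let $E_N=f\star h-\sum_{n<N}\hbar^nC_n(f,h)$, so that
$WE_N=Wf\sharp Wh-\sum_{n<N}\hbar^nWC_n(f,h)$. Replace each $W$ on the right by
its truncated series (\ref{Wexp}), and then expand $\sharp$. The terms of order
less than $N$ cancel, and (\ref{three}) gives
\begin{equation}\label{weak}
\|E_N\|_2+\|E_N\|_\hbar=\tn{WE_N}=O(\hbar^{N-1}).
\end{equation}
Taking $N=2$ shows that $f\star h\to fh$ in $L^2$ and that
$\|f\star h-fh\|_\hbar=O(\hbar^{1/2})$.

We can now apply H\"ormander's square root argument. For $c>\sup|f|$, the real
function $b=(c^2-\bar ff)^{1/2}-c$ belongs to $\cE$, and
\[
Q(f)^*Q(f)+(c+Q(b))^2=c^2+Q(\bar ff+2cb+b^2)+O(\hbar^{1/2})=c^2+O(\hbar^{1/2}).
\]
Hence $\limsup\|f\|_\hbar\le\sup|f|$. Conversely,
$\|h\star f\|_2\le\|h\|_2\|f\|_\hbar$ gives
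$\|hf\|_2\le\|h\|_2\liminf\|f\|_\hbar$ for every test function $h$. Thus
$\|f\|_\hbar\to\sup|f|$.

In particular each $\|C_n(f,h)\|_\hbar$ is bounded. Applying (\ref{weak}) with
$N+1$ in place of $N$ now gives (\ref{exp}), and the same estimate in $L^2$. The
Leibniz rule turns the latter into an estimate in $\cE$. Finally,
$\|f\|_\hbar=\kappa^{1/2}\|K_{Wf}\|$ is continuous for $\hbar>0$, because $K_{Wf}$
is continuous in Hilbert--Schmidt norm. This proves (A).

As in \cite{BDRS}, the constants can be adjoined, with $Q(1)=1$. This agrees with
the expansion, in the sense that $C_n(1,\cdot)=C_n(\cdot,1)=0$ for $n\ge1$.
Indeed, in (\ref{uv}) the operator $B_n(1,\cdot)$ contains only derivatives in
$u$. Invariance under $(u,v)\mapsto(cu,v/c)$ makes it a constant. To find the
constant, replace $f$ and $h$ by small cutoffs equal to $1$ near the origin.
Under $\zeta=\log(1-uv)$, the measure $du\,dv/(1-uv)$ with these cutoffs is mapped
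to $-2\log|\zeta|\,d\zeta$ plus a smooth density. So (\ref{uv}) equals
$2\pi\kappa/\lambda=1$ up to $O(\hbar^\infty)$. The same argument applies to
$B_n(\cdot,1)$, and $W_k(0)=0$ for $k\ge1$.

\subsection{Star products on the extended black holes}

Let $\Lambda$ be as in (B). The function $\Xi$ is at most $1$ and is bi-invariant
under rotations and $\sigma$. It satisfies $\Xi(a_t)\le C(1+|t|)e^{-|t|/2}$, and
$|t|$ is the hyperbolic distance by which $a_t$ moves the origin. The hypothesis
on the critical exponent therefore gives a number $0<\beta<1/2$ with
\begin{equation}\label{hyp}
\sum_{\gamma\in\Lambda}\Xi(\gamma)^\beta<\infty .
\end{equation}

We begin with the convergence of image sums. Put
$\Theta(x)=\sum_\gamma|\gamma'(x)|^{\beta/2}$. By (\ref{hyp}) and Minkowski's
inequality, $\Theta\in L^{1/\beta}(\Sp)$. The chain rule gives, almost everywhere,
\begin{equation}\label{theta}
\Theta(\gamma x)=|\gamma'(x)|^{-\beta/2}\,\Theta(x),\qquad
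\sum_\gamma\Theta(\gamma x)^{-1}=1 .
\end{equation}
Hence $\sum_\gamma\|\Theta^{-1/2}\pi_0(\gamma)\psi\|^2=\|\psi\|^2$ for
$\psi\in L^2(\Sp)$. Let $F$ be a measurable function with $0\le F\le d^{1/2}$.
The kernel $F^\Lambda/d$ is $\sum_\gamma\pi_0(\gamma)(F/d)\pi_0(\gamma)^{-1}$. The
inequalities of Cauchy--Schwarz, H\"older and Young bound its operator norm:
\begin{equation}\label{opbound}
\|F^\Lambda/d\|\le\|\Theta^{1/2}(F/d)\Theta^{1/2}\|
\le\|\Theta\|_{L^{1/\beta}}\,\big\||\sin|^{-1/2}\big\|_{L^{1/(1-\beta)}}<\infty .
\end{equation}
The last norm is finite because $\beta<1/2$.

Moreover, $\|F^\Lambda/d\|\to0$ along any sequence of such functions $F$ tending
to zero almost everywhere. To see this, split the middle kernel of
(\ref{opbound}). The part where $\Theta(x)$, $\Theta(y)$ or $1/d$ exceeds a large
constant has uniformly small norm, by the same inequalities. The remaining part
is a bounded kernel and tends to zero in Hilbert--Schmidt norm.

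Now let $f\in\cE$. Since $|f(x,y)|\le p(f)d^{1/2}$, (\ref{opbound}) shows that
$\sum_\gamma K_{\alpha_\gamma f}$ converges strongly to the operator
$K_{f^\Lambda}$, and that $\|K_{f^\Lambda}\|\le p(f)$.

For the $L^2$ norm we use Herz's majorization argument. Let $F$ be the supremum
over $\theta$ of the modulus of $f$. Then $\|F\|_2\le p(f)$, and $F/d$ depends
only on $x-y$. The Cauchy--Schwarz inequality in $y$ gives
$\langle F,\alpha_gF\rangle\le\Xi(g)\|F\|_2^2$. Unfolding the integral over the
quotient, we obtain
\begin{equation}\label{unfold}
\langle f^\Lambda,h^\Lambda\rangle_{L^2(\Lambda\backslash\X)}
=\sum_\gamma\langle f,\alpha_\gamma h\rangle,\qquad \|f^\Lambda\|_2\le p(f),
\end{equation}
with absolute convergence. The image sums are dense, because by unfolding a
function orthogonal to all of them vanishes as a distribution on $\X$. Since $W$
is unitary and commutes with $\Lambda$, (\ref{unfold}) shows that
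\[
W_\Lambda f^\Lambda=(Wf)^\Lambda
\]
is well defined and extends to a unitary operator on $L^2(\Lambda\backslash\X)$.
It satisfies $\overline{W_\Lambda u}=W_\Lambda^{-1}\bar u$.

We realize the algebra inside the commutant of $\pi_\lambda(\Lambda)$, with the
trace of Atiyah \cite{Ati}. R\u adulescu \cite{Rad} used commutants in this way
for the Berezin quantization of hyperbolic surfaces. By (\ref{theta}), $\Theta$
attains its minimum on almost every orbit at finitely many points. Selecting the
first of them in $[0,\pi)$ gives a measurable fundamental domain $V\subset\Sp$.
Then $V\times\Sp$ is a fundamental domain in $\X$, up to measure zero.

Let $q$ be multiplication by the indicator function of $V$. Let $\mathfrak N$ be
the set of bounded operators $T$ that commute with $\pi_\lambda(\Lambda)$ and for
which $qT$ is Hilbert--Schmidt. The projections
$q_\gamma=\pi_\lambda(\gamma)q\pi_\lambda(\gamma)^{-1}$ sum to $1$, so
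\begin{equation}\label{atiyah}
\|qT\|_{HS}^2=\sum_\gamma\|qTq_\gamma\|_{HS}^2
=\sum_\gamma\|q_{\gamma^{-1}}Tq\|_{HS}^2=\|qT^*\|_{HS}^2 .
\end{equation}
Thus $\mathfrak N$ is a $*$-algebra. For $T\in\mathfrak N$ there is a unique
$u\in L^2(\Lambda\backslash\X)$ with $qT=\Op(1_V(x)u)$. We call $u$ the symbol of
$T$. It determines $T$, and we write $T=\Op_\Lambda(u)$. We have
$\|qT\|_{HS}^2=\kappa\|u\|_2^2$, and
\[
\Op_\Lambda(f^\Lambda)=K_{f^\Lambda}J=\sum_\gamma\Op(\alpha_\gamma f).
\]

The map from the symbol $u$ of $T$ to the symbol of $T^*$ is isometric, by
(\ref{atiyah}). On image sums it equals $u\mapsto W_\Lambda^2\bar u$, so it does
on all symbols. Let $\cB_\hbar$ be the set of $u$ for which $W_\Lambda u$ is a
symbol, and define
\begin{equation}
Q_\Lambda(u)=\Op_\Lambda(W_\Lambda u),\qquad
Q_\Lambda(u\star v)=Q_\Lambda(u)Q_\Lambda(v).
\end{equation}
Then $Q_\Lambda(u)^*=Q_\Lambda(\bar u)$, and (\ref{images}) holds. The trace
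property follows from $\kappa\int uv\,d\mu=\tr\big(qQ_\Lambda(u)Q_\Lambda(v)q\big)$
and associativity.

For the classical limit let $u=f^\Lambda$ and $v=h^\Lambda$, with
$f,h\in C_c^\infty(\Omega)$. Take $\cK'\subset\Omega$. Since the action on
$\Omega$ is proper, $\Lambda$ itself is an admissible family. The operators $P_f$
and $P_h$ of (\ref{key}) are then dominated by multiples of
\[
P(x,y)=\sum_\gamma e_\gamma(x)e_\gamma(y)=\frac{d^\Lambda}{\pi d}.
\]
The function $d$ belongs to $\cE$. So $P$ is bounded by (\ref{opbound}), and $qP$
is Hilbert--Schmidt by (\ref{unfold}).

Write $\sharp$ also for the product of symbols on the quotient. The partial image
sums converge strongly and with bounded norms. Hence (\ref{key}) passes to the
limit, and for $\psi,\psi'\in L^2(\Sp)$ we obtain
\[
\big|\langle\psi,\Op_\Lambda(R_N(u,v))J^{-1}\psi'\rangle\big|
\le C\hbar^N\big\langle|\psi|,P^2|\psi'|\big\rangle .
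\]
This bounds $\|\Op_\Lambda(R_N(u,v))\|$ by $C\kappa^{1/2}\hbar^N\|P\|^2$. Testing
on indicator functions of small arcs, it also bounds the modulus of
$1_V(x)R_N(u,v)/d$ almost everywhere by $C\hbar^N(qP^2)(x,y)$. Therefore
$\|R_N(u,v)\|_2\le C\hbar^N\|qP\|_{HS}\|P\|$.

The norm $\tn u=\|u\|_2+\|\Op_\Lambda(u)\|$ thus has the three properties
(\ref{three}), the second in the form $\tn{f^\Lambda}\le\hbar^{-1/2}p(f)$ for all
$f\in\cE$. This controls the remainder in (\ref{Wexp}), which need not be
supported in $\Omega$. The operators $W_k(\Delta)$, $B_n$ and $C_n$, and the map
$u\mapsto(c^2-\bar uu)^{1/2}-c$, all preserve
$C_c^\infty(\Lambda\backslash\Omega)$. The argument that follows (\ref{three})
therefore applies without change. It gives (\ref{exp}), the expansion in $L^2$,
and $\|u\|_\hbar\to\sup|u|$.

It remains to check continuity at $\hbar>0$. By (\ref{dcov}) and (\ref{theta}),
the function $\tilde d=d\,(\Theta(x)\Theta(y))^{1/\beta}$ is $\Lambda$-invariant.
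Multiplying $K_{(Wf)^\Lambda}$ on both sides by the unitary
$\Theta^{-i\lambda/\beta}$ gives
\[
\|f^\Lambda\|_\hbar=\kappa^{1/2}\,\big\|(\tilde d^{-i\lambda}Wf)^\Lambda/d\big\| .
\]
The function $\tilde d^{-i\lambda}Wf$ is continuous in $\lambda$ at almost every
point, and its modulus is at most $p(f)d^{1/2}$. The convergence statement after
(\ref{opbound}) gives continuity of the norm. This proves (B).

Finally we restore the coordinate $\rho$ and multiply leaf by leaf. On $\SL$ we
use the algebra $C_c^\infty(\R,\cE)$. It is invariant under twisted conjugation
by the whole group. On the black hole we take $\Lambda=\Lambda_M$ and use the
continuous compactly supported maps from $\R$ to $\cB_\hbar$, the latter being
normed by $\|u\|_2+\|u\|_\hbar$. This algebra contains all test functions of each
three-dimensional extension. In both cases the $C^*$-norm is the supremum over
$\rho$. Every estimate above involves finitely many seminorms of the functions,
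so it is uniform in $\rho$. Hence (\ref{alg})--(\ref{norm}) hold in three
dimensions, on $C_c^\infty(\R,\cE)$ and on the test functions of either
extension.

\section{The Dirac operator}\label{sec:dirac}

Full invariance removes the need to choose between an invariant product and a
product adapted to the Dirac operator. The mechanism is the one found by Grosse
and Pre\v snajder for the fuzzy sphere \cite{GP}.

Let $\mathfrak p$ be the span of $\bH$ and $\bT$, which we identify with the
tangent space of $\X$ at $o$. The vectors $\bH/2$ and $\bT/2$ are orthonormal, and
Clifford multiplication by them is given by the matrices $\bH$ and $\bT$. Spinors
are functions $\psi:\SL\to\mathbb C^2$ that are equivariant under the stabilizer
of $o$. Their covariant derivatives are right derivatives along $\mathfrak p$.

Write $\psi(g)=g^{-1}\Psi(go)$, and let $Y^\X$ be the Killing field of
$Y\in\mathfrak{sl}(2,\R)$. Differentiating $\Psi$ produces the Casimir tensor,
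because its component along the stabilizer acts trivially at $go$.
Differentiating $g^{-1}$ produces $-\frac12(\bH^2-\bT^2)=-1$. The Dirac operator
of the brane $\rho=\rho_0$ is therefore $D/\cosh\rho_0$, where
\begin{equation}
D=\tfrac12\big(\bH\otimes\bH^\X+\bS\otimes\bS^\X-\bT\otimes\bT^\X\big)-1
\end{equation}
acts on $\mathbb C^2\otimes\cE$.

The matrices here are constant, and the Killing fields are derivations of
$\star$. So, with $L_f\Psi=f\star\Psi$ and $f\in\cE$, the commutator
\begin{equation}
[D,L_f]=\tfrac12\big(\bH\otimes L_{\bH^\X f}+\bS\otimes L_{\bS^\X f}
-\bT\otimes L_{\bT^\X f}\big)
\end{equation}
is bounded.

The invariant Krein product on $\mathbb C^2\otimes L^2(\X)$ has the fundamental
symmetry $i\bT$, which commutes with every $L_f$. The operator $i\bT D$ is
symmetric and of first order. By (\ref{killing}) its coefficients on $\Sp\times\R$
are bounded, so it is essentially self-adjoint by Chernoff's theorem \cite{Che}.
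Thus $D$ is essentially Krein self-adjoint.

Lastly, let $N_D$ be the Friedrichs extension of $1+\frac12(D^*D+DD^*)$. The
symmetric part of $D$ is $\frac12\bT\otimes\partial_\theta-1$, so
$N_D\ge c(1-\partial_\theta^2)$ for some $c>0$. Under $Q$, the operator
$1-\partial_\theta^2$ acts on the matrix unit $E_{mn}$ of the Fourier basis by
$1+4(m-n)^2$. Hence $L_f(1-\partial_\theta^2)^{-1/2}$ is compact when $Q(f)$ is a
finite matrix, and by norm approximation for all $f\in\cE$. It follows that
$L_fN_D^{-1/2}$ is compact. We have obtained an $\SL$-equivariant
pseudo-Riemannian spectral triple, in the sense of \cite{Str}, whose Dirac
operator is undeformed.

\section{Discussion}\label{sec:disc}

The product (\ref{star}) deforms the same Poisson bracket as the products of
\cite{BDRS}. It is invariant under $\SL$ instead of $\AN$, covers the complete
hyperboloid, and descends to both maximal extensions with a classical limit in
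$C^*$-norm. Statement (B) also covers Schottky groups of any rank with
sufficiently long generators. The wish to include Fuchsian groups was one of the
motivations of \cite{BDRS}, and here they act through their ordinary action on
functions.

The algebra $\cB_\hbar$ does not depend on the choice of extension. The two
extensions single out two different dense subspaces of it, namely their test
functions, and each subspace has its own classical limit. In this model the
choice of a continuation beyond the chronological horizon appears only as
$\hbar\to0$. The non-locality of the product is also controlled. By (\ref{exp}),
two test functions with disjoint supports in the same extension have a product
that is $O(\hbar^\infty)$ in norm.

Some questions remain open. On the black hole the closed algebra may depend on
$\hbar$, as the one in \cite{BDRS} does, and the classical limit is proved on a
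fixed space of test functions inside it. We have not shown that the bound $1/4$
is optimal, and we have not treated the universal cover of the hyperboloid. The
spectral triple of section \ref{sec:dirac} lives on the brane before the
identifications. Its fundamental symmetry is not invariant under the BHTZ
subgroup, and we do not claim bounded commutators on the quotient. Finally, the
leaves of a rotating black hole do not carry an isometric action of $\SL$
\cite{BDRS2}, so the present construction does not apply to them.

\end{document}
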